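\documentclass{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\Aa}{\mathrm{a}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\codim}{codim}
\subjclass[2020]{22E50}
\begin{document}
\title[A short proof of the formal degree conjecture]{A short proof of the formal degree conjecture for non-singular supercuspidal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
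\begin{abstract}
We give a short proof of Ohara's theorem that Kaletha's $L$-packets of non-singular supercuspidal representations satisfy the formal degree conjecture. To find the dimensions of the irreducible constituents of the Deligne--Lusztig representations involved, we discard terms from the expansion of the regular character and check by a single count that nothing was lost. The adjoint $\gamma$-factor is read off from the fixed spaces of the ramification subgroups.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected reductive group over a non-archimedean local field $F$. An essentially discrete series representation $\pi$ of $G(F)$ has a \emph{formal degree} $d(\pi)$, which plays the role of its dimension. Hiraga, Ichino, and Ikeda \cite{HII,HIIc} conjectured that if $\pi$ has enhanced $L$-parameter $(\varphi,\rho)$, then
\[
d(\pi)=\frac{\dim\rho}{\abs{\pi_0(S_\varphi^\natural)}}\,\abs{\gamma(0,\pi,\Ad,\psi)}.
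\]

This can be tested wherever a local Langlands correspondence has been constructed. For tamely ramified $G$, Kaletha constructed one for regular supercuspidal representations \cite{KalR}, and then for non-singular ones \cite{KalS}. Schwein \cite{Sch} computed the formal degrees of Yu's representations and proved the conjecture in the regular case. Ohara \cite{Oha} extended this to the non-singular case. Our purpose is to give a simpler proof of Ohara's result, under the same hypotheses.

\begin{theorem}[Ohara]\label{main}
Let $G$ and $F$ be as in Section~\ref{secnot}. For every torally wild $L$-parameter $\varphi$, every member of Kaletha's $L$-packet $\Pi_\varphi(G)$ satisfies the formal degree conjecture.
\end{theorem}

The difficulty of the non-singular case lies in depth zero. One has a Deligne--Lusztig representation $\kappa$ of a disconnected group $K$. It may be reducible and have multiplicities, and the dimension of each constituent $\tau$ is needed. In \cite[Sections~8, 9]{Oha}, $\kappa$ is extended by intertwining operators to a semidirect product, which is analysed by Mackey theory. This requires a separate proof that the constituents for an intermediate group all have the same dimension.

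We argue differently. Let $H\subset K$ be the group of points of the identity component, and let $R(\sT,\chi)$ be its Deligne--Lusztig characters, normalized to have positive degree. The expansion of the regular character of $H$ gives
\[
\abs{H}_p\dim\tau=\sum_{(\sT,\chi)}\langle\tau,R(\sT,\chi)\rangle_H .
\]
Non-singularity makes every term non-negative. Keeping only the conjugates of the pair that defines $\kappa$, we get a lower bound for $\dim\tau$. These lower bounds, counted with multiplicity, already add up to $\dim\kappa$. So each of them is an equality.

The Galois side also becomes shorter. In \cite{Sch,Oha}, the root part of the adjoint representation is written as a sum of monomial representations. The inducing characters are then studied by means of base change for $\chi$-data and a factorization of $L$-embeddings. We use only the dimensions of the fixed spaces of inertia and of the higher ramification groups. On wild inertia the $\chi$-data disappear, and the inertia invariants are determined by the discreteness of $\varphi$.

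As in \cite{Oha}, we take as given Kaletha's construction and Schwein's formula for the formal degree of a Yu representation. We use no result of \cite{Oha}, and neither the regular case of the conjecture nor the Galois-side results of \cite{Sch}. Several ingredients are due to others. The expansion of the regular character is from \cite{DL}, and its use for computing character degrees of connected groups is classical. For disconnected groups, Deligne--Lusztig theory is developed in \cite{KalS,CO}, and Cotner \cite[Section~2.6]{Cot} uses the regular character to prove exhaustion. That inertia has a torus as connected centralizer was observed in \cite{KalS}. The computation of the $L$-factors is essentially that of \cite[Section~5]{KalE} and \cite[Section~4.4]{Sch}, and the final count of component groups is as in \cite[Section~10]{Oha}. We include proofs of these last three points.

The paper is organized as follows. Sections~\ref{secnot}--\ref{secpar} fix notation, state the conjecture, and list what we need from the constructions of Yu and Kaletha. Section~\ref{seckey} contains the dimension count. In Section~\ref{secfd} we deduce the formal degree of every non-singular supercuspidal representation. In Section~\ref{seccomp} we compute the $\gamma$-factor and prove Theorem~\ref{main}.

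\section{Notation and assumptions}\label{secnot}
The field $F$ may have any characteristic. Its residue field $k$ has $q$ elements and characteristic $p$. We write $\Gamma$ for the absolute Galois group, $W_F\supset I_F\supset P_F$ for the Weil, inertia and wild inertia groups, and $\Frob$ for a geometric Frobenius. For $r>0$, let $W_F^r\subset P_F$ be the ramification subgroup in the upper numbering. For a finite extension $E/F$, put $E_r^\times=\{x\in E^\times\mid \mathrm{ord}_F(x-1)\ge r\}$, where $\mathrm{ord}_F(F^\times)=\mathbb Z$.

We assume that $G$ splits over a tamely ramified extension, and that $p$ is odd, is not bad for $G$, and divides neither $\abs{\pi_0(Z(G))}$ nor $\abs{\pi_1(G_{\mathrm{der}})}$. The conditions on $p$ enter only through the results that we quote.

Let $A$ be the maximal split central torus of $G$. For a subgroup $M\supset A$ we put $M^{\Aa}=M/A$. The image of a point $y$ in the reduced building is $[y]$, its stabilizer is $M(F)_{[y]}$, and $M(F)_{y,r}$ are the Moy--Prasad subgroups. We drop $y$ for tori. For a finite group $H$, we write $\abs H_p$ for the $p$-part of its order and $\langle\ ,\ \rangle_H$ for the inner product of characters. We identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$ for some $\ell\ne p$.

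\section{The formal degree conjecture}\label{secfdc}
Fix an additive character $\psi$ of $F$ of level zero. Formal degrees are taken with respect to the measure on $G(F)/A(F)$ attached to $\psi$ by Gross and Gan \cite{GG}, as prescribed in \cite{HIIc}.

Let $\varphi$ be a discrete $L$-parameter with centralizer $S_\varphi\subset\widehat G$. The dual group $\widehat{G^{\Aa}}$ is the kernel of $\widehat G\to\widehat A$, and we put $S_\varphi^\natural=S_\varphi\cap\widehat{G^{\Aa}}$. Let $S_\varphi^+$ be the preimage of $S_\varphi$ in the dual group of $G/Z(G_{\mathrm{der}})$. We index $L$-packets by irreducible representations of $\pi_0(S_\varphi^+)$. One can use Arthur's group $\pi_0(S_\varphi^{\mathrm{sc}})$ instead; the passage between the two preserves dimensions \cite[Section~4.6]{KalG}.

\begin{conjecture}[{\cite[Conjecture~1.4]{HII}}]\label{fdc}
If $\pi\in\Pi_\varphi(G)$ is indexed by $\rho$, then
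\[
d(\pi)=\frac{\dim\rho}{\abs{\pi_0(S_\varphi^\natural)}}\,\abs{\gamma(0,\pi,\Ad,\psi)}.
\]
\end{conjecture}

Our parameters are trivial on $\mathrm{SL}_2(\mathbb C)$. The $\gamma$-factor is then that of the representation $\Ad\circ\varphi$ of $W_F$ on $V=\Lie(\widehat G)/\Lie(Z(\widehat G)^\Gamma)$. This representation has dimension $\dim G^{\Aa}$. It is self-dual, so its root number has absolute value $1$. Hence (see \cite[Section~2]{GR})
\begin{equation}\label{gamma}
\abs{\gamma(0,\pi,\Ad,\psi)}=q^{a(V)/2}\abs{\frac{L(1,V)}{L(0,V)}},
\qquad
a(V)=\codim V^{I_F}+\int_0^\infty\codim V^{W_F^r}\,dr,
\end{equation}
where $L(s,V)=\det(1-q^{-s}\Frob\mid V^{I_F})^{-1}$.

\section{Yu's construction and formal degree}\label{secyu}
Yu \cite{Yu} attaches an irreducible supercuspidal representation $\pi_\Psi$ to a generic cuspidal $G$-datum $\Psi=((G^i),y,(r_i),\tau,(\phi_i))$. Here $G^0\subsetneq\dots\subsetneq G^d=G$ are tame twisted Levi subgroups, and $[y]$ is a vertex for $G^0$. The $\phi_i$ are characters of $G^i(F)$, generic of depth $r_i$ for $i<d$. Finally, $\tau$ is an irreducible representation of $G^0(F)_{[y]}/G^0(F)_{y,0+}$ which is cuspidal on the parahoric quotient.

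Let $R^i$ be the absolute root system of $G^i$, and put
\begin{equation}\label{defb}
b=\sum_{i=0}^{d-1}r_i\bigl(\abs{R^{i+1}}-\abs{R^i}\bigr).
\end{equation}
Let $\sG^{\Aa,\circ}$ be the connected reductive quotient of the parahoric group scheme of $G^{0,\Aa}=G^0/A$ at $y$.

\begin{proposition}[{\cite[Theorem~A and Section~3]{Sch}}]\label{yu}
We have
\[
d(\pi_\Psi)=\frac{\dim\tau}{[G^{0,\Aa}(F)_{[y]}:G^{0,\Aa}(F)_{y,0+}]}\;q^{(\dim G^{\Aa}+\dim\sG^{\Aa,\circ}+b)/2}.
\]
\end{proposition}

Kaletha uses the twisted construction of \cite{FKS}, which multiplies the inducing representation by a sign character. The formal degree of an irreducible compactly induced representation is the dimension of the inducing representation divided by a volume. So Proposition~\ref{yu} holds for the twisted construction too, and from now on $\pi_\Psi$ denotes the twisted representation.

\section{Non-singular supercuspidal representations}\label{secns}
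\subsection{Deligne--Lusztig characters}
Let $\sG^\circ$ be a connected reductive group over $k$, and put $H=\sG^\circ(k)$. A \emph{pair} $(\sT,\chi)$ consists of a maximal $k$-torus and a character of $\sT(k)$. Let $R(\sT,\chi)$ be the associated Deligne--Lusztig virtual character, with the sign that makes its degree positive.

The pair is \emph{non-singular} if $\chi\circ N_{k'/k}\circ\check\alpha$ is non-trivial on $k'^\times$ for every root $\alpha$, where $k'$ is any finite extension splitting $\sT$. Two pairs are \emph{geometrically conjugate} if they become $\sG^\circ(k')$-conjugate after composition with $N_{k'/k}$ for some such $k'$. Thus geometric conjugacy preserves non-singularity. We use the following facts from \cite[7.1, 7.5, 6.3, 7.4]{DL}.
\begin{itemize}
\item[(DL1)] The degree of $R(\sT,\chi)$ is $[H:\sT(k)]/\abs H_p$.
\item[(DL2)] The sum of $R(\sT,\chi)$ over all pairs is $\abs H_p$ times the regular character of $H$.
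\item[(DL3)] If $R(\sT,\chi)$ and $R(\sT',\chi')$ share an irreducible constituent, then the two pairs are geometrically conjugate.
\item[(DL4)] If $(\sT,\chi)$ is non-singular, then $R(\sT,\chi)$ is the character of a representation.
\end{itemize}

\subsection{Kaletha's construction}\label{seckal}
Let $(S,\theta)$ be a tame $k$-non-singular elliptic pair \cite[Definition~3.4.1]{KalS}. In particular, $S$ is an elliptic maximal torus of $G$ whose splitting field $E$ is tame over $F$, and $\theta$ is a character of $S(F)$. Let $R$ be the absolute root system of $S$, and put
\[
R_r=\{\alpha\in R\mid \theta\circ N_{E/F}\circ\check\alpha\text{ is trivial on }E_r^\times\}\quad(r>0),
\qquad R_{r+}=\bigcap_{s>r}R_s\quad(r\ge0).
\]
Let $r_0<\dots<r_{d-1}$ be the positive numbers with $R_r\ne R_{r+}$, and put $r_{-1}=0$. The group $G^i\supset S$ has root system $R^i=R_{r_{i-1}+}$. A root in $R^{i+1}\setminus R^i$ lies outside $R_r$ exactly when $r\le r_i$. So \eqref{defb} can be written as
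\begin{equation}\label{bint}
b=\int_0^\infty\abs{R\setminus R_r}\,dr.
\end{equation}

It is part of the definition that $S$ is maximally unramified in $G^0$, that is, $I_F$ preserves a positive system in $R_{0+}$. The torus $S$ determines a vertex $[y]$ for $G^0$. A Howe factorization of $\theta$ supplies the characters $\phi_0,\dots,\phi_d$ and a depth-zero character $\vartheta=\phi_{-1}$ of $S(F)$ \cite[Sections~3.4, 3.6]{KalR}.

Let $\sG$ be the possibly disconnected reductive quotient attached to the stabilizer of $[y]$ in $G^0$, and let $\sS\subset\sG$ be the subgroup attached to $S$ \cite[Sections~2.1, 3.2]{KalS}. We put
\[
K=\sG(k)=G^0(F)_{[y]}/G^0(F)_{y,0+},\qquad H=\sG^\circ(k),\qquad K'=\sS(k)H .
\]
The quotient $K/H$ is abelian. The subgroup $\sS(k)=S(F)/S(F)_{0+}$ has finite index in $K$ and meets $H$ in $\sS^\circ(k)$. The group $\sS^\circ$ is a maximal torus of $\sG^\circ$, and $\sS$ is its product with a central subgroup of $\sG$. Hence $\sS$ and $\sS^\circ$ have the same normalizer. The restriction $\vartheta^\circ$ of $\vartheta$ to $\sS^\circ(k)$ is non-singular.

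Let $\xi$ be any character of $\sS(k)$ extending $\vartheta^\circ$. The representation $\kappa^\circ$ of $H$ with character $R(\sS^\circ,\vartheta^\circ)$ is realized in the cohomology of a Deligne--Lusztig variety. It extends to a representation $\kappa'_\xi$ of $K'$, in which $s\in\sS(k)$ acts by $\xi(s)$ times the operator induced by conjugation by $s$ on the variety. Kaletha's representation is the finite-dimensional semisimple representation
\[
\kappa_\xi=\Ind_{K'}^K\kappa'_\xi;
\]
see \cite[Section~3.4]{KalR} and \cite[Corollary~2.6.4, Remark~2.6.5]{KalS}. Let $N\subset K$ be the stabilizer of $(\sS,\vartheta)$. We need three properties.
\begin{itemize}
\item[(K1)] We have $\kappa'_{\vartheta\delta}=\kappa'_\vartheta\otimes\delta$ for every character $\delta$ of $K'/H=\sS(k)/\sS^\circ(k)$. This is clear from the definition.
\item[(K2)] Up to isomorphism, $\kappa_\xi$ is independent of the Borel subgroup used to define the variety \cite[Section~2.6]{KalS}. By transport of structure, $\kappa_{{}^n\vartheta}\simeq\kappa_\vartheta$ for every $n\in K$ stabilizing $(\sS^\circ,\vartheta^\circ)$.
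\item[(K3)] The irreducible constituents of $\kappa_\vartheta$ are indexed by the irreducible representations $\sigma$ of $N$ on which $\sS(k)$ acts by $\vartheta$. The constituent $\tau_\sigma$ has multiplicity $\dim\sigma$ \cite[Theorem~2.7.7]{KalS}.
\end{itemize}

Let $N(S,G)(F)_\theta$ be the stabilizer of $(S,\theta)$ in $G(F)$. By \cite[Lemmas~3.2.2, 3.4.5]{KalS},
\[
W(S,\theta):=N(S,G)(F)_\theta/S(F)\simeq N/\sS(k).
\]
After inflation and twisting by $\phi_0\cdots\phi_d$, the representations $\sigma$ in (K3) become the irreducible representations of $N(S,G)(F)_\theta$ on which $S(F)$ acts by $\theta$. The \emph{non-singular supercuspidal representations} are the representations $\pi_{(S,\theta,\sigma)}=\pi_\Psi$, where $\Psi=((G^i),y,(r_i),\tau_\sigma,(\phi_i))$.

\section{Torally wild $L$-parameters and their $L$-packets}\label{secpar}
A discrete parameter $\varphi\colon W_F\to{}^LG$ is \emph{torally wild} if the projection of $\varphi(P_F)$ to $\widehat G$ lies in a maximal torus. By \cite[Section~4.1]{KalS}, such a parameter has the form
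\[
\varphi={}^Lj\circ\varphi_S .
\]
Here $S$ is a tame torus, and $\varphi_S$ is the parameter of a character $\theta$ of $S(F)$. The map ${}^Lj\colon{}^LS\to{}^LG$ is the Langlands--Shelstad embedding \cite[Section~2.6]{LS} attached to tamely ramified $\chi$-data $(\chi_\alpha)$. We use it to identify $\widehat S$ with the maximal torus of a $\Gamma$-stable pinning of $\widehat G$.

There is an associated class of admissible $F$-embeddings $j\colon S\to G$. Each of them carries $(S,\theta)$ to a tame $F$-non-singular, hence $k$-non-singular, elliptic pair $(jS,\theta_j)$. The subgroup $A\subset S$, the root system $R\subset X^*(S)$ and its filtration $R_r$ do not depend on $j$. For the choice of $\chi$-data made in \cite[Section~4.2]{KalS}, the packet $\Pi_\varphi(G)$ consists of the representations $\pi_{(jS,\theta_j,\sigma)}$ for all $j$ and $\sigma$.

Let $\Omega_\theta$ be the stabilizer of $\theta$ in the $F$-points of the absolute Weyl group of $S$. Let $\widehat S^+\subset S_\varphi^+$ be the preimage of $\widehat S^\Gamma$. There are exact sequences \cite[Proposition~4.3.2, Corollary~4.3.4]{KalS}
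\begin{equation}\label{exact}
1\to\widehat S^\Gamma\to S_\varphi\to\Omega_\theta\to1,
\qquad
1\to\pi_0(\widehat S^+)\to\pi_0(S_\varphi^+)\to\Omega_\theta\to1 .
\end{equation}

The packet is indexed as follows \cite[Sections~4.4, 4.5]{KalS}. Once $G$ is realized as a rigid inner twist, $j$ determines a character $\eta$ of $\pi_0(\widehat S^+)$. The stabilizer of $\eta$ in $\Omega_\theta$ is identified by $j$ with $W(jS,\theta_j)$. The projective representation of this group given by $\sigma$ lifts to a representation of the stabilizer of $\eta$ in $\pi_0(S_\varphi^+)$. Inducing it to $\pi_0(S_\varphi^+)$ gives the representation $\rho$ that indexes $\pi_{(jS,\theta_j,\sigma)}$. We retain only the consequence
\begin{equation}\label{dimrho}
\dim\rho=\frac{\abs{\Omega_\theta}}{\abs{W(jS,\theta_j)}}\,\dim\sigma ,
\end{equation}
which holds for all the auxiliary choices in the construction.

\section{Key lemma}\label{seckey}
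We keep the notation of Section~\ref{seckal}. For an irreducible constituent $\tau$ of $\kappa_\vartheta$, let $m(\tau)$ be its multiplicity.

\begin{lemma}\label{key}
Every irreducible constituent $\tau$ of $\kappa_\vartheta$ satisfies
\[
\dim\tau=m(\tau)\,\frac{[K:N]}{\abs H_p}.
\]
\end{lemma}

\begin{proof}
Let $N^\circ\supset N$ be the stabilizer of $(\sS^\circ,\vartheta^\circ)$ in $K$. We first show that
\begin{equation}\label{step1}
\langle\tau,\kappa^\circ\rangle_H\ge[N^\circ:N]\,m(\tau).
\end{equation}
The abelian group $K'/H$ acts on $\Hom_H(\tau,\kappa'_\vartheta)$. For a character $\delta$ of $K'/H$, its $\delta^{-1}$-eigenspace is
\[
\Hom_{K'}(\tau,\kappa'_\vartheta\otimes\delta)\simeq\Hom_K(\tau,\kappa_{\vartheta\delta}),
\]
by (K1) and Frobenius reciprocity. The $N^\circ$-conjugates of $\vartheta$ are $[N^\circ:N]$ distinct characters of the form $\vartheta\delta$. By (K2), each of them gives an eigenspace of dimension $m(\tau)$. This proves \eqref{step1}.

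Next, $\langle\tau,R(\sT,\chi)\rangle_H\ge0$ for every pair $(\sT,\chi)$. Indeed, $\kappa_\vartheta|_H$ is a sum of $K$-conjugates of $\kappa^\circ$. So if the inner product is non-zero, then (DL3) shows that $(\sT,\chi)$ is geometrically conjugate to a $K$-conjugate of $(\sS^\circ,\vartheta^\circ)$. It is therefore non-singular, and (DL4) applies.

Now pair $\tau$ with the identity (DL2), and keep only the $[K:N^\circ]$ terms indexed by the $K$-conjugates of $(\sS^\circ,\vartheta^\circ)$. These terms are equal, because $\tau$ is a representation of $K$. With \eqref{step1}, we get
\begin{equation}\label{step2}
\abs H_p\dim\tau=\sum_{(\sT,\chi)}\langle\tau,R(\sT,\chi)\rangle_H
\ge[K:N^\circ]\,\langle\tau,\kappa^\circ\rangle_H\ge[K:N]\,m(\tau).
\end{equation}

Multiply \eqref{step2} by $m(\tau)$ and sum over $\tau$. By (DL1), the left side becomes
\[
\abs H_p\dim\kappa_\vartheta=[K:K']\,[H:\sS^\circ(k)]=[K:\sS(k)].
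\]
By (K3), $\sum_\tau m(\tau)^2=\sum_\sigma(\dim\sigma)^2=\dim\Ind_{\sS(k)}^N\vartheta=[N:\sS(k)]$. So the right side becomes $[K:\sS(k)]$ as well. Hence \eqref{step2} is an equality for every $\tau$.
\end{proof}

\section{Formal degree of non-singular supercuspidal representations}\label{secfd}
Let $(S,\theta)$ be a tame $k$-non-singular elliptic pair. The group $S^{\Aa}(F)_0/S^{\Aa}(F)_{0+}$ is the group of $k$-points of a torus $\sS^{\Aa,\circ}$ with cocharacter lattice $X_*(S^{\Aa})^{I_F}$. Since $S$ is maximally unramified in $G^0$, this is a maximal torus of $\sG^{\Aa,\circ}$ \cite[Sections~3.1, 3.4]{KalR}. Let $n$ be its dimension, and put
\[
D=\frac{q^{(\dim G^{\Aa}+n+b)/2}}{[S^{\Aa}(F):S^{\Aa}(F)_{0+}]}.
\]
The following is \cite[Theorem~9.2]{Oha}.

\begin{theorem}\label{fd}
We have $\displaystyle d(\pi_{(S,\theta,\sigma)})=\frac{\dim\sigma}{\abs{W(S,\theta)}}\,D$.
\end{theorem}

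\begin{proof}
The groups $\sG^\circ$ and $\sG^{\Aa,\circ}$ have the same root system, so $\abs H_p=q^{(\dim\sG^{\Aa,\circ}-n)/2}$. Lemma~\ref{key} and (K3) then give
\[
\dim\tau_\sigma=\frac{\dim\sigma}{\abs{W(S,\theta)}}\,[K:\sS(k)]\;q^{(n-\dim\sG^{\Aa,\circ})/2}.
\]
The quotient map by $A$ is surjective on $F$-points by Hilbert's Theorem~90, and on Moy--Prasad subgroups of positive depth by \cite[Lemma~3.3.2]{KalR}. Its kernel $A(F)$ lies in $S(F)$. Therefore
\[
[K:\sS(k)]=[G^{0,\Aa}(F)_{[y]}:S^{\Aa}(F)\,G^{0,\Aa}(F)_{y,0+}]
=\frac{[G^{0,\Aa}(F)_{[y]}:G^{0,\Aa}(F)_{y,0+}]}{[S^{\Aa}(F):S^{\Aa}(F)_{0+}]}.
\]
Substituting in Proposition~\ref{yu} gives the result.
\end{proof}

\section{Comparison}\label{seccomp}
Let $\varphi={}^Lj\circ\varphi_S$ be as in Section~\ref{secpar}, and let $\pi=\pi_{(jS,\theta_j,\sigma)}$. The numbers $n$, $b$ and $D$ are those of $(jS,\theta_j)$. Write
\[
\widehat{\mathfrak g}=\Lie(\widehat G)=\widehat{\mathfrak s}\oplus\bigoplus_{\alpha\in R}\widehat{\mathfrak g}_\alpha ,
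\]
where $\widehat S$ acts on $\widehat{\mathfrak g}_\alpha$ through $\check\alpha\in X_*(S)=X^*(\widehat S)$. The action of $W_F$ on $\widehat{\mathfrak s}=X^*(S)\otimes\mathbb C$ through $\Ad\circ\varphi$ is the Galois action. The image of $\widehat{\mathfrak s}$ in $V$ is isomorphic to $X^*(S^{\Aa})\otimes\mathbb C$.

\begin{lemma}\label{wild}
For $r>0$, the fixed space of $W_F^r$ in $\widehat{\mathfrak g}$ is $\widehat{\mathfrak s}\oplus\bigoplus_{\alpha\in R_r}\widehat{\mathfrak g}_\alpha$.
\end{lemma}

\begin{proof}
Let $w\in P_F$; it acts trivially on $\widehat S$ and on $\widehat G$. In the formula for ${}^Lj(1\rtimes w)$ in \cite[Sections~2.5, 2.6]{LS}, the Tits lift and the signs are therefore trivial. The remaining factors are values of cocharacters of $\widehat S$ at numbers $\chi_\alpha(w')$, where $w'$ is a $W_F$-conjugate of $w$. These numbers are $1$, because $\chi_\alpha$ is tame. Thus ${}^Lj(1\rtimes w)=1\rtimes w$.

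Viewing $\varphi_S$ as a cocycle in $\widehat S$, we see that $w$ acts trivially on $\widehat{\mathfrak s}$ and by $\check\alpha(\varphi_S(w))$ on $\widehat{\mathfrak g}_\alpha$. The correspondence for tori is functorial and compatible with base change. So the character $\check\alpha\circ\varphi_S$ of $W_E$ corresponds to $\theta\circ N_{E/F}\circ\check\alpha$ under class field theory. Since $E/F$ is tame, the reciprocity map of $E$ sends $W_F^r$ onto $E_r^\times$. Hence $W_F^r$ fixes $\widehat{\mathfrak g}_\alpha$ exactly when $\alpha\in R_r$.
\end{proof}

\begin{lemma}\label{inertia}
The fixed space $\mathfrak c$ of $I_F$ in $\widehat{\mathfrak g}$ is contained in $\widehat{\mathfrak s}$.
\end{lemma}

\begin{proof}
The Lie algebra $\mathfrak c$ is reductive, as $I_F$ acts through a finite quotient. Since $\varphi$ is discrete, the fixed space of $W_F$ in $\widehat{\mathfrak g}$ is central. So $\Frob$ fixes no non-zero vector of $[\mathfrak c,\mathfrak c]$. But a semisimple automorphism of a non-zero semisimple Lie algebra always fixes a non-zero vector \cite{BM}. Hence $\mathfrak c$ is abelian.

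By Lemma~\ref{wild}, $\mathfrak c\subset\widehat{\mathfrak s}\oplus\bigoplus_{\alpha\in R_{0+}}\widehat{\mathfrak g}_\alpha$. Let $x\in X^*(S)\subset\widehat{\mathfrak s}$ be the sum of the roots in an $I_F$-stable positive system of $R_{0+}$. Then $x\in\mathfrak c$, and $\langle x,\check\alpha\rangle\ne0$ for all $\alpha\in R_{0+}$. As $\mathfrak c$ commutes with $x$, it lies in $\widehat{\mathfrak s}$.
\end{proof}

\begin{proposition}\label{gam}
We have $\abs{\gamma(0,\pi,\Ad,\psi)}=\bigl|(\widehat{S^{\Aa}})^\Gamma\bigr|\,D$.
\end{proposition}

\begin{proof}
Put $Y=X_*(S^{\Aa})_{I_F}$, a finitely generated abelian group of rank $n$. By Lemma~\ref{inertia}, $V^{I_F}$ is dual to $Y\otimes\mathbb C$. The two are isomorphic as $\Frob$-modules, since $\Frob$ acts on $Y\otimes\mathbb Q$ with finite order. Together with Lemma~\ref{wild} and \eqref{bint}, this gives
\[
a(V)=\dim G^{\Aa}-n+b .
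\]

Since $S^{\Aa}$ is anisotropic, $1-\Frob$ is invertible on $Y\otimes\mathbb Q$. The snake lemma, applied to the torsion subgroup and the free quotient of $Y$, shows that
\[
\abs{L(0,V)}^{-1}=\abs{\det(1-\Frob\mid Y\otimes\mathbb Q)}=\frac{\abs{Y_{\Frob}}}{\abs{Y^{\Frob}}}
=\frac{\bigl|(\widehat{S^{\Aa}})^\Gamma\bigr|}{[S^{\Aa}(F):S^{\Aa}(F)_0]}.
\]
In the last step, $Y_{\Frob}=X_*(S^{\Aa})_\Gamma$ is the character group of $(\widehat{S^{\Aa}})^\Gamma$, and $Y^{\Frob}\simeq S^{\Aa}(F)/S^{\Aa}(F)_0$ by the Kottwitz homomorphism \cite[Section~7]{Kot}. Counting the points of the $k$-torus $\sS^{\Aa,\circ}$, whose rational cocharacter space is $Y\otimes\mathbb Q$, we find
\[
L(1,V)^{-1}=q^{-n}\det(q-\Frob\mid Y\otimes\mathbb Q)=q^{-n}\,[S^{\Aa}(F)_0:S^{\Aa}(F)_{0+}].
\]
Now insert the three displayed formulas into \eqref{gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The subgroup $Z(\widehat G)^\Gamma$ of $\widehat S^\Gamma$ surjects onto $\widehat A$, so $S_\varphi=S_\varphi^\natural\cdot\widehat S^\Gamma$. By \eqref{exact}, $S_\varphi^\natural$ is then an extension of $\Omega_\theta$ by the finite group $\widehat S^\Gamma\cap\widehat{G^{\Aa}}=(\widehat{S^{\Aa}})^\Gamma$. Let $\rho$ be the representation indexing $\pi$. Using Proposition~\ref{gam}, \eqref{dimrho} and Theorem~\ref{fd} in turn, we obtain
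\[
\frac{\dim\rho}{\abs{\pi_0(S_\varphi^\natural)}}\,\abs{\gamma(0,\pi,\Ad,\psi)}
=\frac{\dim\rho}{\abs{\Omega_\theta}}\,D
=\frac{\dim\sigma}{\abs{W(jS,\theta_j)}}\,D=d(\pi).\qedhere
\]
\end{proof}

\end{document}
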